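\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.35in]{geometry}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title[Random Permutations with the Same Order]{The Probability that Two Random Permutations Have the Same Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be the probability that two independent uniform permutations of $n$ points have the same order. We prove an asymptotic formula for $P_n$, valid for every $n$. It shows that $n^2P_n$ has a mean value and a limiting distribution, that its limit points fill a half-line, and that its maximum over $n\le x$ is $\log^*x+O(1)$. The formula extends to the Ewens measure with any parameter $\theta$, and the uniform case turns out to be critical. The normalized probability $n^{2\theta}P_n$ is bounded for $\theta<1$. For $\theta>1$ its maximal order is a power of $\log n$, with an exponent given by Dickman's function.
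\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The study of the order of a random permutation goes back to Erd\H{o}s and Tur\'an \cite{ET}, who proved that its logarithm is asymptotically normal. Their theorem describes the bulk of the distribution and says little about its atoms. A basic measure of the size of the atoms is the probability $P_n$ that two independent uniform elements of $\mathfrak S_n$ have the same order. This probability arose in work of Godin \cite{Godin} on random automaton groups, and he conjectured that $n^2P_n$ converges to a constant.

Acan, Burnette, Eberhard, Schmutz and Thomas \cite{ABEST} proved that $P_n=n^{-2+o(1)}$. They also disproved the conjecture, by showing that $n^2P_n\gg\log^*n$ for infinitely many $n$. Here $\log^*n$ is the number of times the logarithm must be applied to $n$ to reach a number at most $1$. Their work left open the true behavior of $n^2P_n$. Beker \cite{Beker1} showed that the largest atom is asymptotic to $1/n$. In a continuation \cite{Beker2}, which we quote from memory and do not use, he determined the minimal and maximal orders of $P_n$ up to constant factors. In this paper we find $n^2P_n$ up to an additive error $o(1)$, and deduce its distribution, its limit points, and its maximal order up to a bounded additive term.

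We work with the Ewens measure with a fixed parameter $\theta>0$. It gives $\sigma\in\mathfrak S_n$ probability proportional to $\theta^{\#\{\text{cycles of }\sigma\}}$, so $\theta=1$ is the uniform measure. From now on $P_n$ is the probability that two independent permutations with this law have the same order. Put $b_0=1$ and
\begin{equation}
b_n=\frac{\theta(\theta+1)\cdots(\theta+n-1)}{n!}\sim\frac{n^{\theta-1}}{\Gamma(\theta)},
\qquad
Q(n)=\Big(\frac{nb_n}{\theta}\Big)^2P_n .
\end{equation}
Thus $Q(n)\sim n^{2\theta}P_n/\Gamma(\theta+1)^2$, and $Q(n)=n^2P_n$ when $\theta=1$.

\begin{definition}
Write $v_p$ for the $p$-adic valuation. For positive integers $m,m'$, let
\[
D(m,m')=\prod_{p:\ v_p(m)\ne v_p(m')}p^{\max(v_p(m),v_p(m'))}.
\]
For $k\ge0$ and $N\in\mathbb Z$, let
\begin{equation}\label{ak}
a_k(N)=b_k^2\;\mathbb P\{D(\ord\sigma,\ord\sigma')\text{ divides }N\},
\end{equation}
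where $\sigma,\sigma'$ are independent Ewens permutations in $\mathfrak S_k$. In particular $a_0(N)=1$.
\end{definition}

For $N\ge1$, comparing valuations shows that
\begin{equation}\label{Dlcm}
D(m,m')\mid N\quad\Longleftrightarrow\quad\lcm(N,m)=\lcm(N,m').
\end{equation}
So $a_k(n-k)$ accounts for pairs of permutations that both have a cycle of length $n-k$. The following theorem is our main result.

\begin{theorem}\label{T:main}
For every $\theta>0$,
\begin{equation}\label{main1}
0\le Q(n)-\sum_{k=0}^{n-1}a_k(n-k)\ll\exp\big(-\tfrac15(\log n)^{2/3}\big).
\end{equation}
Moreover, there is a constant $C=C(\theta)$ such that, as $n\to\infty$,
\begin{equation}\label{main2}
Q(n)=\sum_{0\le k\le(\log n)^C}a_k(n-k)+O\Big(\frac1{\log n}\Big).
\end{equation}
\end{theorem}

Let $M_y$ be the least common multiple of the positive integers up to $y$. The function $a_k$ has period $M_k$, so it extends to the profinite integers $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$. Define
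\begin{equation}
F(\xi)=\sum_{k=0}^\infty a_k(\xi-k)\in[1,\infty],\qquad\xi\in\widehat{\mathbb Z}.
\end{equation}

\begin{theorem}\label{T:law}
Let $\theta>0$ and let $\xi$ be Haar distributed on $\widehat{\mathbb Z}$. If $n$ is chosen uniformly from the positive integers up to $x$, then $Q(n)$ converges in distribution to $F(\xi)$ as $x\to\infty$. Moreover
\[
\lim_{x\to\infty}\frac1x\sum_{n\le x}Q(n)=\mathbb E\,F(\xi)<\infty .
\]
\end{theorem}

In particular, Godin's conjecture is true on average. The extreme values undergo a phase transition at $\theta=1$. Let $\rho$ be Dickman's function, and put
\begin{equation}
I(u)=\int_0^u\rho(v)\,dv,\qquad g(\theta)=\max_{u\ge0}\big(\theta I(u)-u\big).
\end{equation}
The maximum exists because $I$ is bounded.

\begin{theorem}\label{T:max}
The following hold as $n,x\to\infty$.
\begin{enumerate}
\item If $\theta<1$, then $F$ is finite and continuous on $\widehat{\mathbb Z}$, and $Q(n)=F(n)+o(1)$. In particular $Q$ is bounded.
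\item If $\theta=1$, then $\displaystyle\max_{n\le x}n^2P_n=\log^*x+O(1)$.
\item If $\theta>1$, then $\displaystyle\max_{n\le x}Q(n)=(\log x)^{2g(\theta)+o(1)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\theta>1$ the maximum defining $g(\theta)$ is attained where $\rho(u)=1/\theta$. Since $\rho(u)=1-\log u$ on $[1,2]$, we have $g(\theta)=\theta(e^{1-1/\theta}-1)$ for $1<\theta\le1/(1-\log2)$.
\end{remark}

Finally, in the uniform case we determine the shape of the set of limit points.

\begin{theorem}\label{T:limitpoints}
Let $\theta=1$ and $\kappa=\liminf_{n\to\infty}n^2P_n$. Then $\kappa$ is finite. The set of real limit points of $n^2P_n$ and the support of the law of $F(\xi)$ are both equal to $[\kappa,\infty)$.
\end{theorem}

The lower bound in Theorem \ref{T:max}(2) uses the construction of \cite{ABEST}, in which one cycle is very long and its length is divisible by all the others. We also use the standard device of removing a size-biased cycle; see \cite{ABT}. We separate the primes at a power of $\log n$, beyond which two cycle lengths rarely share a factor. This technique goes back to Erd\H{o}s and Tur\'an, and Tsou \cite{Tsou} applies it to least common multiples of Ewens cycle lengths.

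The main difficulty is that the length of the removed cycle depends on all the other lengths, so its prime factors cannot be treated as independent of theirs. We retain only the fact that these prime factors have a small product. Rankin's trick then turns the problem into an Euler product. The resulting estimate, Theorem \ref{T:technical}, is stated in Section \ref{S:weights} and proved in Section \ref{S:technical}. Section \ref{S:formula} deduces \eqref{main1} from it. Section \ref{S:exceptional} shows that $a_k(n-k)\ll k^{-3/2}$ apart from a sequence of indices that grows like a tower. The remaining theorems are proved in Sections \ref{S:law} and \ref{S:limitpoints}.

Throughout, $p$ denotes a prime, $\omega(m)$ is the number of distinct prime factors of $m$, and implied constants may depend on $\theta$. We use four classical facts, all found in \cite{Ten}: Mertens' estimates; the bound $M_y\le4^y$; the bound $\omega(m)\le(1+o(1))\log n/\log\log n$ for $m\le n$; and Dickman's theorem. By partial summation, the last of these gives
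\begin{equation}\label{dickman}
\sum_{\substack{d\le y^u\\ p\mid d\,\Rightarrow\,p\le y}}\frac1d=(I(u)+o(1))\log y\qquad(y\to\infty),
\end{equation}
uniformly for $u\ge0$ in a bounded range.

\section{Cycle type weights}\label{S:weights}

For a partition $\lambda$ with $m_j$ parts equal to $j$, let $|\lambda|$ be the sum of the parts, let $[\lambda]$ be their least common multiple, and put
\[
w(\lambda)=\prod_{j\ge1}\frac{(\theta/j)^{m_j}}{m_j!}.
\]
The empty partition has $[\lambda]=w(\lambda)=1$. The \emph{weight} of a set of partitions is the sum of $w$ over the set. A pair $(\lambda,\lambda')$ has weight $w(\lambda)w(\lambda')$. By the Ewens sampling formula \cite{ABT}, a permutation in $\mathfrak S_n$ has cycle type $\lambda\vdash n$ with probability $w(\lambda)/b_n$. Its order is then $[\lambda]$.

Listing the parts in all possible orders gives, for any $f\ge0$,
\begin{equation}\label{tuples}
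\sum_\lambda w(\lambda)f(\lambda)=\sum_{\ell\ge0}\frac{\theta^\ell}{\ell!}\sum_{j_1,\dots,j_\ell\ge1}\frac{f(\{j_1,\dots,j_\ell\})}{j_1\cdots j_\ell}.
\end{equation}
Write $H(x)=\sum_{j\le x}1/j$, so that $H(x)\le1+\log x$.

\begin{lemma}\label{L:parts}
Let $x\ge3$. The partitions with all parts at most $x$ have weight at most $(ex)^\theta$. Those among them with at least $L$ parts have weight at most $e^{-L}(ex)^{e\theta}$. Consequently, with
\[
\Lambda(x)=(4\theta+1)\log x,
\]
the pairs of such partitions in which one member has more than $\Lambda(x)$ parts have weight $O(1/x)$.
\end{lemma}

\begin{proof}
By \eqref{tuples}, the partitions with $\ell$ parts, all at most $x$, have weight $(\theta H(x))^\ell/\ell!$. Sum over $\ell$, inserting the factor $e^{\ell-L}$ for the second claim. The last claim follows because $e+1<4$.
\end{proof}

\begin{lemma}[Removing a cycle]\label{L:remove}
For $n\ge1$ and any function $f$,
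\[
\sum_{\lambda\vdash n}w(\lambda)f(\lambda)=\frac\theta n\sum_{|\mu|<n}w(\mu)\,f\big(\mu\cup\{n-|\mu|\}\big).
\]
\end{lemma}

\begin{proof}
If $\mu$ is obtained from $\lambda$ by deleting a part $j$, then $\theta w(\mu)=jm_jw(\lambda)$. Sum over the distinct parts $j$ and use $\sum_jjm_j=n$.
\end{proof}

Applying the lemma to both permutations, we find that $Q(n)$ is exactly the weight of the pairs $(\mu,\mu')$ such that $|\mu|,|\mu'|<n$ and
\begin{equation}\label{collision}
\lcm\big(n-|\mu|,[\mu]\big)=\lcm\big(n-|\mu'|,[\mu']\big).
\end{equation}
By \eqref{Dlcm}, the pairs with $|\mu|=|\mu'|=k$ contribute $a_k(n-k)$. This proves the first inequality in \eqref{main1}.

\begin{definition}
Let $\mathcal P$ be a set of primes. Put
\[
h(x,\mathcal P)=\sum_{\substack{d\le x\\ p\mid d\,\Rightarrow\,p\in\mathcal P}}\frac1d .
\]
For partitions $\nu,\nu'$, let $\Delta_{\mathcal P}(\nu,\nu')$ be the product of the primes outside $\mathcal P$ that divide exactly one of $[\nu]$ and $[\nu']$.
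\end{definition}

\begin{theorem}\label{T:technical}
Let $x\ge3$ and $0<s\le1$, and suppose that $\mathcal P$ contains every prime up to $(\log x)^2$. Put
\[
Z(x,s)=\exp\Big(\sum_{p>(\log x)^2}p^{-1-s}\Big).
\]
Then the pairs $(\nu,\nu')$ with all parts at most $x$ and $\Delta_{\mathcal P}(\nu,\nu')\le x^3$ have weight
\[
\ll x^{3s}\exp\big(2\theta\,h(x,\mathcal P)\,Z(x,s)\big).
\]
The implied constant depends only on $\theta$.
\end{theorem}

Note that $Z(x,s)\le\zeta(1+s)\le1+1/s$, and that $Z(x,s)\to1$ as $x\to\infty$ with $s$ fixed.

\section{The asymptotic formula}\label{S:formula}

Here we prove the upper bound in \eqref{main1}, assuming Theorem \ref{T:technical}. Let $n$ be large and put
\[
K=\exp\big((\log n)^{2/3}\big).
\]
We must show that the pairs satisfying \eqref{collision} with $|\mu|\ne|\mu'|$ have weight $O(K^{-1/5})$. By symmetry, this follows from the next two lemmas.

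\begin{lemma}
The pairs satisfying \eqref{collision} with $|\mu|>K$ have weight $O(K^{-1/5})$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:parts} we may assume that $\mu$ and $\mu'$ each have at most $\Lambda=\Lambda(n)$ parts. The largest part $j$ of $\mu$ is then at least $J=K/\Lambda$. Write $\mu=\nu\cup\{j\}$, so that $w(\mu)\le\theta w(\nu)/j$.

By \eqref{collision}, $j$ divides the integer $m=\lcm(n-|\mu'|,[\mu'])$, which depends only on $\mu'$. We have $m\le n^{\Lambda+1}$, so $\omega(m)\ll(\log n)^2$. Since $\sum_{p\mid m}p^{-3/4}\le4\omega(m)^{1/4}$,
\begin{equation}\label{jsum}
\sum_{j\mid m,\ j\ge J}\frac1j\le J^{-1/4}\prod_{p\mid m}\big(1-p^{-3/4}\big)^{-1}\le J^{-1/4}\exp\big(O(\sqrt{\log n})\big).
\end{equation}

Let $\mathcal P$ be the set of primes up to $(\log n)^2$. By \eqref{collision}, a prime dividing $[\nu]$ but not $[\mu']$ divides $n-|\mu'|$. Likewise, a prime dividing $[\mu']$ but not $[\nu]$ divides $j(n-|\mu|)$. Hence $\Delta_{\mathcal P}(\nu,\mu')\le n^3$.

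Mertens' theorem gives $h(n,\mathcal P)\ll\log\log n$. Apply Theorem \ref{T:technical} with $x=n$ and $s=(\log n)^{-1/2}$. It shows that the possible pairs $(\nu,\mu')$ have weight at most $\exp(O(\sqrt{\log n}\,\log\log n))$. Multiplying by \eqref{jsum} gives the bound $K^{-1/4+o(1)}$.
\end{proof}

\begin{lemma}
The pairs satisfying \eqref{collision} with $|\mu|,|\mu'|\le K$ and $|\mu|\ne|\mu'|$ have weight $O(1/K)$.
\end{lemma}

\begin{proof}
Fix $k=|\mu|$ and $k'=|\mu'|$, and put
\[
R=\frac{n-k}{\gcd(n-k,n-k')}.
\]
The denominator divides $k-k'\neq0$, so $(n-K)/K\le R\le n$. Comparing valuations in \eqref{collision} shows that $R$ divides $[\mu']$. We bound the weight of all partitions $\mu'$ with parts at most $K$ and $R\mid[\mu']$.

Let $L=(\log n)^{3/4}$. By Lemma \ref{L:parts}, those with at least $L$ parts have weight at most $e^{-L}(eK)^{e\theta}$.

Suppose instead that $\mu'$ has $\ell<L$ parts $j_1,\dots,j_\ell$. Assign each prime power exactly dividing $R$ to a part that it divides. There are at most $L^{\omega(R)}\le n^{3/4+o(1)}$ assignments. For each of them, the sum of $1/(j_1\cdots j_\ell)$ over the compatible tuples is at most $H(K)^\ell/R$. By \eqref{tuples}, these partitions have weight at most
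\[
n^{3/4+o(1)}R^{-1}e^{\theta H(K)}=n^{-1/4+o(1)}.
\]

There are $O(K^2)$ choices of $(k,k')$, and the partitions $\mu\vdash k$ have weight at most $(eK)^\theta$. The total is therefore at most $K^{O(1)}(e^{-L}+n^{-1/4+o(1)})$. This is $O(1/K)$, because $\log K=o(L)$.
\end{proof}

\section{Exceptional indices}\label{S:exceptional}

We next bound $a_k(N)$ uniformly in $N$. For $k\ge3$, put
\[
\mathcal P_k(N)=\{p:\ p\le(\log k)^2\text{ or }p\mid N\},\qquad h_k(N)=h(k,\mathcal P_k(N)).
\]

\begin{proposition}\label{P:ak}
For $0<\varepsilon\le1$, $k\ge3$ and every integer $N$,
\[
a_k(N)\ll_\varepsilon k^{-2+\varepsilon}\exp\big(2\theta h_k(N)\big).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{L:remove}, $(k/\theta)^2a_k(N)$ is the weight of the pairs $(\nu,\nu')$ with $|\nu|,|\nu'|<k$ and
\[
D\big(\lcm(j,[\nu]),\lcm(j',[\nu'])\big)\mid N,\qquad\text{where } j=k-|\nu|,\ j'=k-|\nu'|.
\]
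For such a pair, a prime that divides exactly one of $[\nu]$ and $[\nu']$ must divide $jj'N$. Hence $\Delta_{\mathcal P}(\nu,\nu')\le jj'\le k^2$ for $\mathcal P=\mathcal P_k(N)$.

Apply Theorem \ref{T:technical} with $x=k$ and $s=\varepsilon/6$. Since $Z(k,s)\to1$ and $h_k(N)\le1+\log k$, replacing $Z(k,s)$ by $1$ costs a factor $O_\varepsilon(k^{\varepsilon/2})$.
\end{proof}

Fix $B\ge1$ with $4\theta e^{-B}\le1/4$, and put $c=e^{-2B-2}$. Let $k_0$ be a sufficiently large constant depending on $\theta$. In particular, we require that for all $k\ge k_0$,
\begin{equation}\label{k0}
(\log k)^2\le k^c\qquad\text{and}\qquad\sum_{k^c<p\le k}\frac1p\ge2B+1 .
\end{equation}

\begin{definition}
An integer $N$ is \emph{$k$-rich} if
\[
\sum_{\substack{(\log k)^2<p\le k\\ p\nmid N}}\frac1p\le B.
\]
An index $k$ is \emph{exceptional for $n$} if $k_0\le k<n$ and $n-k$ is $k$-rich. We write $E(n)$ for the set of these indices.
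\end{definition}

If $k\ge k_0$ and $N$ is not $k$-rich, then Mertens' theorem gives
\[
h_k(N)\le e^{-B}\prod_{p\le k}\Big(1-\frac1p\Big)^{-1}\le2e^{-B}\log k.
\]
Proposition \ref{P:ak} with $\varepsilon=1/4$ then yields
\begin{equation}\label{poor}
a_k(N)\ll k^{-3/2}\qquad\text{if $N$ is not $k$-rich.}
\end{equation}

\begin{lemma}\label{L:spacing}
Let $k_0\le k\le k'$ and $(\log k')^2\le k^c$. If $N$ is $k$-rich, $N'$ is $k'$-rich and $N\ne N'$, then $|N-N'|\ge\exp(k^c)$.
\end{lemma}

\begin{proof}
The primes in $(k^c,k]$ lie in the ranges defining both kinds of richness. By \eqref{k0}, those that divide both $N$ and $N'$ have reciprocal sum at least $1$. There are therefore at least $k^c$ of them. Each exceeds $e$, and their product divides $N-N'$.
\end{proof}

\begin{corollary}\label{C:sparse}
The exceptional indices have the following properties.
\begin{enumerate}
\item For each $k$, the number of $n\le x$ with $k\in E(n)$ is at most $x\exp(-k^c)$.
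\item Every $k\in E(n)$ satisfies $k\le(\log n)^{1/c}$.
\item If $k<k'$ both lie in $E(n)$, then $\log k'>k^{c/2}$.
\item $|E(n)|\le\log^*n+O(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The integer $0$ is $k$-rich. By Lemma \ref{L:spacing} with $k'=k$, distinct $k$-rich integers differ by at least $\exp(k^c)$. This gives (1) and (2).

If (3) failed, the lemma would apply to $n-k$ and $n-k'$. It would give $k'-k\ge\exp(k^c)$, contradicting $\log k'\le k^{c/2}$.

For (4), list $E(n)$ as $k_1<\dots<k_r$ and put $\beta_i=(c/4)k_i^{c/2}$. By (3), and since $k_0$ is large,
\[
\beta_{i+1}\ge(c/4)e^{2\beta_i}\ge e^{\beta_i}.
\]
As $\beta_1>1$ and $\beta_r\le n$, the claim follows.
\end{proof}

Define the function
\[
G_y(n)=\sum_{0\le k\le y}a_k(n-k),
\]
which has period $M_y$. Combining \eqref{main1} and \eqref{poor}, we obtain for $k_0\le y<n$
\begin{equation}\label{decomp}
Q(n)=G_y(n)+\sum_{k\in E(n),\ k>y}a_k(n-k)+O\Big(y^{-1/2}+e^{-(\log n)^{2/3}/5}\Big).
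\end{equation}
Take $y=(\log n)^{1/c}$. The middle sum is then empty by Corollary \ref{C:sparse}(2). This gives \eqref{main2} with $C=1/c$ and completes the proof of Theorem \ref{T:main}.

\section{Limiting distribution and maximal order}\label{S:law}

\begin{proof}[Proof of Theorem \ref{T:law}]
We have $a_k(N)\le b_k^2\ll k^{2\theta-2}$. By \eqref{decomp} and Corollary \ref{C:sparse}(1),
\begin{equation}\label{meanapprox}
\limsup_{x\to\infty}\frac1x\sum_{n\le x}|Q(n)-G_y(n)|\ll y^{-1/2}+\sum_{k>y}k^{2\theta-2}e^{-k^c}\ll y^{-1/2}.
\end{equation}
By periodicity, $G_y(n)$ converges to $G_y(\xi)$ in distribution as $x\to\infty$, and the means converge too.

For $n>y'>y$ we have $G_y(n)\le G_{y'}(n)\le Q(n)$. So \eqref{meanapprox} also gives $\mathbb E(G_{y'}(\xi)-G_y(\xi))\ll y^{-1/2}$. By monotone convergence, $\mathbb E(F(\xi)-G_y(\xi))\ll y^{-1/2}$. Letting $y\to\infty$ in this bound and in \eqref{meanapprox} proves both assertions.
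\end{proof}

\begin{proof}[Proof of Theorem \ref{T:max}]
\emph{The case $\theta<1$.} By Corollary \ref{C:sparse}(3), each element of $E(n)$ is at least twice the preceding one. The middle sum in \eqref{decomp} is therefore $O(y^{2\theta-2})$. Hence
\[
\limsup_{n\to\infty}|Q(n)-G_y(n)|\ll y^{-1/2}+y^{2\theta-2}.
\]
By periodicity, the same bound holds for $G_{y'}-G_y$ on all of $\widehat{\mathbb Z}$ whenever $y'>y$. Thus the continuous functions $G_y$ converge uniformly to $F$, and $Q(n)-F(n)\to0$.

\smallskip
\emph{The case $\theta=1$.} Here $a_k(N)\le1$. Taking $y=k_0$ in \eqref{decomp} gives
\[
Q(n)\le|E(n)|+O(1)\le\log^*n+O(1).
\]

For the lower bound we follow \cite{ABEST}. Let $n_1=2$ and $n_{i+1}=n_i+M_{n_i}$. For $i<r$ the difference $n_r-n_i$ is divisible by $M_{n_i}$, so $a_{n_i}(n_r-n_i)=1$. Hence $Q(n_r)\ge r-1$ by \eqref{main1}. On the other hand,
\[
2n_{i+1}\le2n_i+2\cdot4^{n_i}\le e^{2n_i},
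\]
so $\log^*n_{r+1}\le r+O(1)$. It remains to choose $r$ with $n_r\le x<n_{r+1}$.

\smallskip
\emph{The case $\theta>1$, upper bound.} Let $y=\log x$, $n\le x$ and $k\in E(n)$. Put $N=n-k$ and write $k=y^u$. By Corollary \ref{C:sparse}(2) we have $0\le u\le1/c$, so $(\log k)^2\le y$ for large $x$.

At most $y/\log y$ primes exceeding $y$ divide $N$, and their reciprocal sum is at most $1/\log y$. Thus \eqref{dickman} gives
\[
h_k(N)\le(I(u)+o(1))\log y\prod_{p\mid N,\ p>y}\Big(1-\frac1p\Big)^{-1}=(I(u)+o(1))\log y .
\]
By Proposition \ref{P:ak},
\[
a_k(N)\ll_\varepsilon y^{2(\theta I(u)-u)+\varepsilon/c+o(1)}\le y^{2g(\theta)+\varepsilon/c+o(1)}.
\]
There are only $y^{o(1)}$ exceptional indices. Since $\varepsilon$ is arbitrary, the upper bound follows from \eqref{decomp} applied with cutoff $k_0$.

\smallskip
\emph{The case $\theta>1$, lower bound.} Fix $u$ with $\theta I(u)-u=g(\theta)$, and now put $y=\frac12\log x$. Let $\mathcal D$ be the set of divisors of $M_y$ that are at most $y^u$, and let $h=\sum_{d\in\mathcal D}1/d$.

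An integer counted in \eqref{dickman} but not in $\mathcal D$ is divisible by some $p^a>y$ with $a\ge2$. The reciprocals of these prime powers have sum $o(1)$. Therefore $h=(I(u)+o(1))\log y$.

The partitions with parts in $\mathcal D$ have total weight $e^{\theta h}$. After normalization, their multiplicities are independent Poisson variables with means $\theta/d$, so their mean size is $\theta|\mathcal D|\le\theta y^u$. By Markov's inequality, at least half of the weight lies on sizes at most $2\theta y^u$. Hence there is $k\le2\theta y^u$ for which the partitions of $k$ with parts in $\mathcal D$ have weight
\[
\gg e^{\theta h}y^{-u}=y^{g(\theta)+o(1)}.
\]
Any two of them, $\mu$ and $\mu'$, satisfy $D([\mu],[\mu'])\mid M_y$. Take $n=M_y+k$, which is at most $x$ for large $x$. Then $Q(n)\ge a_k(M_y)\ge y^{2g(\theta)+o(1)}$.
\end{proof}

\section{Limit points in the uniform case}\label{S:limitpoints}

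In this section $\theta=1$, so that $b_k=1$ and $Q(n)=n^2P_n$. The next lemma shows that one additional exceptional index can raise $Q$ by any prescribed amount less than $1$.

\begin{lemma}\label{L:step}
Let $v$ be a real limit point of $Q$, let $0<t<1$, and let $\varepsilon>0$. Then the set of $n$ with $|Q(n)-v-t|\le\varepsilon$ has positive lower density.
\end{lemma}

\begin{proof}
Let $k\to\infty$ along a sequence with $Q(k)\to v$. All terms $o(1)$ below refer to this limit. For $(\log k)^2\le T\le k$, put
\[
N_T=\prod_{p\le T}p^{v_p(M_k)}.
\]
At $T=k$ we have $a_k(N_T)=1$. At $T=(\log k)^2$ we have $h_k(N_T)\ll\log\log k$, so $a_k(N_T)=o(1)$ by Proposition \ref{P:ak}.

When $T$ passes a prime $p$, the event in \eqref{ak} can change only if $p$ divides one of the two orders. A uniform permutation in $\mathfrak S_k$ has on average $1/j$ cycles of length $j\le k$. So $a_k(N_T)$ changes by at most $2H(k)/p=o(1)$. We can therefore choose $T$ with
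\[
a_k(N_T)=t+o(1).
\]
By \eqref{poor}, $N_T$ is $k$-rich for large $k$. By \eqref{k0}, this forces $T\ge k^c$.

Put $y=k^c$, and consider the integers $n>k$ in the class
\[
n\equiv k+N_T\pmod{M_k}.
\]
For these, $a_k(n-k)=t+o(1)$ and $k\in E(n)$. Since $M_y$ divides both $N_T$ and $M_k$, we have $G_y(n)=G_y(k)$. By Corollary \ref{C:sparse}(2), the set $E(k)$ has no element above $y$. Thus \eqref{decomp} gives
\[
G_y(n)=G_y(k)=Q(k)+o(1)=v+o(1).
\]

By Corollary \ref{C:sparse}(3), any element $j\ne k$ of $E(n)$ satisfies either $j<(\log k)^{2/c}<y$ or $j>\exp(k^{c/2})$. By Corollary \ref{C:sparse}(1), the integers $n$ with an exceptional index of the second kind have upper density at most
\[
\sum_{j>\exp(k^{c/2})}e^{-j^c}<\frac1{2\cdot4^k}\le\frac1{2M_k}
\]
for large $k$. The other members of our class therefore have lower density at least $1/(2M_k)$. For each of them, $k$ is the only exceptional index above $y$, and \eqref{decomp} gives $Q(n)=v+t+o(1)$ uniformly. Fixing $k$ large enough proves the lemma.
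\end{proof}

\begin{proof}[Proof of Theorem \ref{T:limitpoints}]
The mean value of $Q$ is finite, so $\kappa$ is finite and is a limit point. By Lemma \ref{L:step} and Theorem \ref{T:law}, if $v$ is a limit point and $0<t<1$, then $v+t$ is a limit point and lies in the support of $F(\xi)$. Iterating from $v=\kappa$ shows that both sets contain $(\kappa,\infty)$. Both sets are closed, and neither contains a point below $\kappa$.
\end{proof}

\section{Bound for nearly agreeing pairs}\label{S:technical}

It remains to prove the estimate on which Sections \ref{S:formula} and \ref{S:exceptional} rest.

\begin{proof}[Proof of Theorem \ref{T:technical}]
Write $h=h(x,\mathcal P)$, $Z=Z(x,s)$ and $\Lambda=\Lambda(x)$. The claimed bound is at least $1$. By Lemma \ref{L:parts}, we may therefore assume that $\nu$ and $\nu'$ have $\ell$ and $\ell'$ parts, with $\ell,\ell'\le\Lambda$.

Bound the indicator of $\Delta_{\mathcal P}\le x^3$ by $x^{3s}\Delta_{\mathcal P}^{-s}$, and expand both weights by \eqref{tuples}. Write each part as $dr$, where all prime factors of $d$ lie in $\mathcal P$ and no prime factor of $r$ does. The quantity $\Delta_{\mathcal P}$ depends only on the factors $r$, and each sum of $1/d$ is at most $h$.

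Now drop the size restriction on the factors $r$. Their sum becomes an Euler product. The contribution of the pairs with $\ell$ and $\ell'$ parts is thus at most
\begin{equation}\label{euler}
x^{3s}\,\frac{(\theta h)^{\ell+\ell'}}{\ell!\,\ell'!}\prod_{p\notin\mathcal P}\Big(1+p^{-s}(u_p+u_p')+u_pu_p'\Big),
\end{equation}
where
\[
u_p=\Big(1-\frac1p\Big)^{-\ell}-1,\qquad u_p'=\Big(1-\frac1p\Big)^{-\ell'}-1 .
\]
The three terms in each factor correspond to $p$ dividing neither, exactly one, or both of $[\nu]$ and $[\nu']$.

Every $p\notin\mathcal P$ exceeds $(\log x)^2$, so $\Lambda/p\ll1$. Hence $u_p=\ell/p+O(\Lambda^2/p^2)$, and similarly for $u_p'$. The factor at $p$ in \eqref{euler} is therefore at most
\[
\exp\Big((\ell+\ell')p^{-1-s}+O(\Lambda^2/p^2)\Big).
\]
Since $\sum_{p>(\log x)^2}\Lambda^2/p^2\ll1$, the product is $O(Z^{\ell+\ell'})$. Summing \eqref{euler} over $\ell$ and $\ell'$ gives $O(x^{3s}e^{2\theta hZ})$, as required.
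\end{proof}

\section{Series representation for the mean value}

A Haar element of $\widehat{\mathbb Z}$ is divisible by a positive integer $D$ with probability $1/D$. The mean value in Theorem \ref{T:law} can therefore be written as a convergent series over pairs of partitions of equal size:
\begin{equation}
\lim_{x\to\infty}\frac1x\sum_{n\le x}Q(n)=\sum_{k=0}^\infty\ \sum_{\mu,\mu'\vdash k}\frac{w(\mu)w(\mu')}{D([\mu],[\mu'])}.
\end{equation}

We record the first terms for $\theta=1$. We have $a_0=a_1=1$. The orders $1,2$ in $\mathfrak S_2$ have probabilities $\frac12,\frac12$, and the orders $1,2,3$ in $\mathfrak S_3$ have probabilities $\frac16,\frac12,\frac13$. Hence
\[
a_2(N)=\tfrac12+\tfrac12\mathbf 1_{2\mid N},\qquad
a_3(N)=\tfrac7{18}+\tfrac16\mathbf 1_{2\mid N}+\tfrac19\mathbf 1_{3\mid N}+\tfrac13\mathbf 1_{6\mid N}.
\]
The series for the mean value of $n^2P_n$ thus begins
\[
1+1+\frac34+\frac{61}{108}+\cdots .
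\]

\begin{thebibliography}{9}

\bibitem{ABEST}
H.~Acan, C.~Burnette, S.~Eberhard, E.~Schmutz and J.~Thomas,
\emph{Permutations with equal orders},
Combin. Probab. Comput. \textbf{30} (2021), 800--810.

\bibitem{ABT}
R.~Arratia, A.~D. Barbour and S.~Tavar\'e,
\emph{Logarithmic Combinatorial Structures: A Probabilistic Approach},
European Mathematical Society, Z\"urich, 2003.

\bibitem{Beker1}
A.~Beker,
\emph{The most probable order of a random permutation},
preprint, 2025.

\bibitem{Beker2}
A.~Beker,
\emph{The R\'enyi entropy of the order of a random permutation},
preprint.

\bibitem{ET}
P.~Erd\H{o}s and P.~Tur\'an,
\emph{On some problems of a statistical group-theory. III},
Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 309--320.

\bibitem{Godin}
T.~Godin,
\emph{An analogue to Dixon's theorem for automaton groups},
Proceedings of the Fourteenth Workshop on Analytic Algorithmics and Combinatorics (ANALCO), SIAM, 2017.

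\bibitem{Ten}
G.~Tenenbaum,
\emph{Introduction to Analytic and Probabilistic Number Theory},
3rd ed., American Mathematical Society, Providence, RI, 2015.

\bibitem{Tsou}
B.~Tsou,
\emph{The eigenvalue point process for symmetric group permutation representations on $k$-tuples},
preprint, 2019.

\end{thebibliography}

\end{document}
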